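# Three-Receiver Broadcast Erasure Channels with Feedback and Memory: The Linear Capacity Region and a Nonlinear Gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The broadcast packet erasure channel with three receivers, ACK/NACK feedback and finite-state Markov memory is considered, with arbitrary correlation across receivers. The region achievable by linear codes is determined, allowing any field and any splitting of packets. For a visible state it is a linear program with ten variables per state. For a hidden state it is the limit of such programs. A scheme with five queues per receiver achieves it.

This region is the capacity region if no packet is ever heard by exactly one receiver. In general, the two regions differ in each rate by at most twice the probability of that event.

The difference can be positive: a code built from Behrend's progression-free sets beats every linear code on a family of three-receiver channels. Linear codes are known to be optimal for two receivers with memory and for three without, so this is the smallest setting of the model in which they can fail.

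## I. Introduction

Feedback enlarges the capacity region of a broadcast packet erasure channel (BPEC). It tells the transmitter which packets were overheard, so that later packets can serve several receivers at once. Without memory, the region was found for two receivers by Georgiadis and Tassiulas [1]. The three-receiver case was solved by Wang [2] and by Gatzianas, Georgiadis and Tassiulas [3].

With memory, feedback also predicts the channel. Heindlmaier and Saeedi Bidokhti [4] determined the two-receiver region as a linear program. Their optimal schemes mix packets before anyone has heard them, an operation they take from Kuo and Wang [5]. They left the extension to more receivers open.

In all these cases linear codes are optimal. This paper settles what linear codes achieve in the next case, three receivers with memory, and shows that they are no longer optimal. Our contributions are as follows.

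- We determine the linear capacity region for visible and hidden states (Theorem 1). Two of its constraints per receiver have no two-receiver counterpart.
- We give an outer bound for arbitrary codes. It meets the linear region for a class of channels and limits the nonlinear gain for all others (Theorem 2).
- We construct channels on which the best linear code loses at least $\gamma\epsilon/2$ in sum rate, to first order in an erasure parameter $\epsilon$. A nonlinear code loses about $\gamma\epsilon/3$, which is nearly optimal (Theorem 3).

The gain comes from a pattern that needs three receivers: three demands tied by one linear relation. A linear code creates this pattern only with packets that mix all three messages. Progression-free sets create it, approximately, with packets that each involve two.

Several ideas come from earlier work. Classifying coding operations by the subspaces containing the packet is due to Wang and Han [6]. The subspaces we track appear in Yao and Jafar's solution of noiseless three-user linear computation broadcast [7]. Tokens follow [2], [3], and queue prices follow [8].

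Linear codes are known to be insufficient for general network coding and index coding [9]–[11]. We are not aware of an earlier example with one transmitter and three unicast receivers on an erasure channel. Testing a three-term relation by pairwise tests on Behrend's sets [12] goes back to Ruzsa and Szemerédi [13] and to Chandra, Furst and Lipton [14]. Related graphs were used for broadcast scheduling in [15].

Sections II and III give the notation and the model, and Section IV states the results. Section V contains the outer bounds and Section VI the linear scheme. Sections VII and VIII prove Theorems 2 and 3. Two lemmas of linear algebra are proved in the appendices.

## II. Notation

Whenever $j,k,l$ appear together, they stand for $1,2,3$ in any order. We write $x^+=\max(x,0)$, taken componentwise for vectors, and $W_A=(W_k)_{k\in A}$. Rates and entropies are measured in packets, except in Section VIII-B.

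## III. System Model

A transmitter sends independent uniform messages $W_1,W_2,W_3$, of $nR_1,nR_2,nR_3$ packets, in $n$ slots. In slot $t$ the packet $X_t$ reaches a set $N_t\subseteq\{1,2,3\}$. The output $Y_{k,t}$ is $X_t$ if $k\in N_t$, and an erasure otherwise.

The state $S_t$ is a stationary, irreducible, aperiodic finite Markov chain with law $\pi$. Given $S_t$, the set $N_t$ is drawn from a fixed law, independently of everything else.

The packet $X_t$ is a function of the messages and of the *history* $G_t$. In the *visible* case $G_t=(N^{t-1},S^{t-1})$, and in the *hidden* case $G_t=N^{t-1}$. The receivers know $G=G_{n+1}$. As in [4], packets may be as long as we wish, so forwarding $G$ has negligible cost.

**Definition 1.** The capacity region $\mathcal C$ is the closure of the set of rate triples achievable with vanishing error probability as $n\to\infty$. A code is *linear* if packets and messages are vectors over a finite field and, for each history, $X_t$ is a linear function of the messages. The region achieved by linear codes, over all fields and vector lengths, is $\mathcal C_{\rm lin}$.

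Given $S_{t-1}=s$, define:

- $f_B$, the probability that $N_t$ meets $B$, written $f_k$, $f_{kj}$, and $f=f_{123}$;
- $q_k$, the probability that $N_t=\{k\}$;
- $q_+$, the probability that $N_t$ has at least two elements.

We suppress the argument $s$ and write $\langle\cdot\rangle$ for the average over $s\sim\pi$. Let $\sigma=\langle q_1+q_2+q_3\rangle$.

## IV. Main Results

### A. Linear Codes

Let $\mathcal R$ be the set of nonnegative rate triples for which there are numbers $a_k,b_k,c_k$ $(k=1,2,3)$ and $z$, depending on $s$, with

$$0\le a_k\le c_k,\qquad b_k\le 1,\qquad c_j+c_l\le z\le c_k+b_k, \tag{1}$$

such that, for every ordering $j,k,l$,

$$R_k\le\langle f_k\,a_k\rangle, \tag{2}$$

$$R_k\le\langle f_{kj}\,(b_l-a_j)\rangle, \tag{3}$$

$$R_k\le\langle f\,(1-b_k)\rangle, \tag{4}$$

$$R_k\le\big\langle q_k\min\{c_k,\,z-a_j-a_l\}+q_j(c_j-a_j)+q_l(c_l-a_l)+q_+(z-a_j-a_l)\big\rangle, \tag{5}$$

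$$R_k\le\big\langle (q_k+q_+)(b_j+b_l-z)+q_j(b_l-c_j)+q_l(b_j-c_l)\big\rangle. \tag{6}$$

Condition (1) implies $a_j\le c_j\le b_k$ for $j\ne k$. Hence every expression multiplying a probability in (2)–(6) lies in $[0,2]$. The right-hand sides are concave in the parameters, and $\mathcal R$ is a polytope.

For the hidden case, define $\mathcal R(L)$ in the same way, with the window $(N_{t-L},\dots,N_{t-1})$ in place of $S_{t-1}$.

**Theorem 1.** *In the visible case, $\mathcal C_{\rm lin}=\mathcal R$. In the hidden case, $\mathcal C_{\rm lin}$ is the closure of $\bigcup_L\mathcal R(L)$.*

Here $a_k$ is the fraction of a packet that receiver $k$ could compute from its message and past outputs. The fraction $b_k$ is the same for the other two receivers pooled. With $b_3=1$, constraints (2) and (3) for receivers 1 and 2 are those of [4].

### B. Arbitrary Codes

**Theorem 2.** *In both cases, if $(R_1,R_2,R_3)\in\mathcal C$, then*

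$$(R_1-2\sigma,\;R_2-2\sigma,\;R_3-2\sigma)^+\in\mathcal C_{\rm lin}.$$

*In particular, if $\sigma=0$, Theorem 1 gives the capacity region.*

For example, suppose the erasures are independent given the state and have probability at most $\epsilon$. Then $\sigma\le3\epsilon^2$.

### C. A Nonlinear Gain

Let $J_1,J_2,\dots$ be i.i.d. subsets of $\{1,2,3\}$ with at most two elements, called *modes*. Let $0<\epsilon<1/2$. In slot $t$, each $k\in J_t$ is the only receiver with probability $\epsilon$, and otherwise all three receive.

The transmitter learns $J_t$ one slot ahead. This is the visible case with $S_t=(J_t,J_{t+1})$. Put $\gamma=\mathbb E|J_t|-1$.

**Theorem 3.**

*(i) For every mode distribution, the sum rate of linear codes is at most $1-\gamma\epsilon/2+2\epsilon^2$. That of arbitrary codes is at most $1-\gamma\epsilon/3+\epsilon^2$.*

*(ii) For every $\eta>0$ there is a mode distribution with $\gamma>0$ whose sum capacity is at least $1-(1/3+\eta)\gamma\epsilon-O(\epsilon^2)$ as $\epsilon\to0$.*

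*Taking $\eta<1/6$ and $\epsilon$ small gives a three-receiver channel with $\mathcal C_{\rm lin}\ne\mathcal C$.*

## V. Outer Bounds

### A. The Gain of a Transmission

A *configuration* consists of finite-dimensional subspaces $V_1,V_2,V_3$ and a subspace $U\subseteq V_1+V_2+V_3$. Let $Z$ be the space of triples $(u_1,u_2,u_3)\in U^3$ for which the three cosets $u_i+V_i$ have a common point. The parameters of the configuration are

$$
\begin{aligned}
d&=\dim U, & a_k&=\dim U\cap V_k,\\
b_k&=\dim U\cap(V_j+V_l), & c_k&=\dim U\cap\big(V_k+(V_j\cap V_l)\big),\\
e_k&=\dim U\cap V_j\cap V_l, & z&=\dim Z-d.
\end{aligned}
$$

Receiver $k$ has six *cuts*. They are the following subspaces of $V_k$:

$$0,\quad V_k\cap V_j,\quad V_k\cap V_l,\quad V_k\cap(V_j+V_l),\quad V_1\cap V_2\cap V_3,\quad (V_k\cap V_j)+(V_k\cap V_l).$$

For a reception set $N$, let $U_i=U$ if $i\in N$, and $U_i=0$ otherwise. Put $V_i'=V_i+U_i$. For a cut $F$, let $F'$ be the same expression in the $V_i'$, and put

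$$F^N=V_k\cap(F'+U_k)\supseteq F.$$

The *gain* of the cut is $\dim F^N-\dim F$. For every subspace $Y\subseteq V_k$, the modular law gives

$$V_k'/(F'+Y+U_k)\;\cong\;V_k/(F^N+Y). \tag{7}$$

**Lemma 1.** *The parameters satisfy (1) with $d$ in place of $1$. Moreover, $c_k-e_k\le\min\{c_k,z-a_j-a_l\}$. All gains vanish for $N=\emptyset$, and otherwise they are given by the following table.*

| Cut | $N=\{k\}$ | $N=\{j\}$ | $N=\{l\}$ | Two or more receivers |
|---|---|---|---|---|
| $0$ | $a_k$ | $0$ | $0$ | $a_k$ if $k\in N$, else $0$ |
| $V_k\cap V_j$ | $b_l-a_j$ | $b_l-a_j$ | $0$ | $b_l-a_j$ |
| $V_k\cap(V_j+V_l)$ | $d-b_k$ | $d-b_k$ | $d-b_k$ | $d-b_k$ |
| $V_1\cap V_2\cap V_3$ | $c_k-e_k$ | $c_j-a_j$ | $c_l-a_l$ | $z-a_j-a_l$ |
| $(V_k\cap V_j)+(V_k\cap V_l)$ | $b_j+b_l-z$ | $b_l-c_j$ | $b_j-c_l$ | $b_j+b_l-z$ |

The proof is in Appendix A. The five rows correspond to (2)–(6).

### B. Linear Codes

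Consider a linear code with $d_0$ symbols per packet, and regard each symbol as a linear form in the message symbols. Let $\mathcal Y_k$ be the span of the forms that receiver $k$ has heard before slot $t$. Let $\mathcal K_k$ be the span of $\mathcal Y_k$ and the symbols of $W_k$.

The spaces $\mathcal K_1,\mathcal K_2,\mathcal K_3$ and the span of $X_t$ form a configuration determined by $G_t$. After division by $d_0$, its parameters satisfy (1).

Fix a cut $F$ of receiver $k$, and track

$$D=\dim \mathcal K_k/(F+\mathcal Y_k).$$

Initially the $\mathcal K_i$ are independent, so $F=0$ and $D=nR_kd_0$. We always have $D\le nR_kd_0$.

If $D>0$ at the end, some symbol of $W_k$ lies outside $\mathcal Y_k$. That symbol is then uniform given the outputs, so decoding fails with probability at least $1/2$. The final value of $D$ therefore has expectation $o(n)d_0$.

By (7), slot $t$ reduces $D$ by $\dim(F^{N_t}+\mathcal Y_k)-\dim(F+\mathcal Y_k)$, which is at most the gain. Hence $nR_kd_0$ is at most the sum of the expected gains, plus $o(n)d_0$.

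In the visible case, the law of $N_t$ given $G_t$ depends only on $S_{t-1}$. Average the normalized parameters over all slots and histories with $S_{t-1}=s$. Lemma 1 and concavity give (1)–(6) up to $o(1)$. Compactness then gives $\mathcal C_{\rm lin}\subseteq\mathcal R$.

In the hidden case, replace the law of $N_t$ given $N^{t-1}$ by its law given the last $L$ values. Let $\delta_L$ be the supremum over $t>L$ of the expected $\ell_1$ distance between these two laws. Stationarity and martingale convergence give $\delta_L\to0$.

This replacement changes each right-hand side by at most $2\delta_L$. Averaging as before shows that $(R_k-2\delta_L)^+_{k=1,2,3}\in\mathcal R(L)$. This proves the converse part of Theorem 1.

### C. Arbitrary Codes

**Proposition 1.** *In the visible case, every triple in $\mathcal C$ satisfies (2)–(4) and*

$$R_1+R_2+R_3\le\Big\langle f\,\big(2-\max_{j\ne l}(a_j+a_l)\big)\Big\rangle \tag{8}$$

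*for some state-dependent numbers with $0\le a_j\le b_k\le1$ for $j\ne k$.*

*Proof.* Let $h_t(A,B)$ be the entropy of $X_t$ given $W_A$ and $Y_B^{t-1}$, evaluated at the realized history $G_t$. It is nonincreasing in both sets, is at most $1$, and vanishes when $A=\{1,2,3\}$. The channel is independent of the messages, so the chain rule gives

$$H(Y_B^n\mid W_A,G)=\sum_t\mathbb E\big[f_B\,h_t(A,B)\big]. \tag{9}$$

In slot $t$, set $a_k=1-h_t(\{k\},\{k\})$ and $b_k=1-h_t(\{j,l\},\{j,l\})$. For $k\notin A$ and $B=A\cup\{k\}$, Fano's inequality and (9) give

$$nR_k-o(n)\le I(W_k;Y_B^n\mid W_A,G)\le\sum_t\mathbb E\big[f_B\big(h_t(A,A)-h_t(B,B)\big)\big].$$

The choices $A=\emptyset$, $\{j\}$ and $\{j,l\}$ yield (2), (3) and (4).

Next take $B=\{1,2,3\}$ and $r=R_1+R_2+R_3$. We have $H(Y_B^n\mid G)\le nr$ and $H(Y_B^n\mid W_k,G)\ge n(r-R_k)-o(n)$. Therefore

$$nr-o(n)\le\sum_t\mathbb E\Big[f\Big(\sum_k h_t(\{k\},B)-h_t(\emptyset,B)\Big)\Big].$$

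Each $h_t(\{k\},B)$ is at most $h_t(\emptyset,B)$ and at most $1-a_k$. The inner difference is thus at most $2-a_j-a_l$ for every pair $j\ne l$. Averaging as in Section V-B proves the proposition. ∎

In the hidden case the same proof applies to windows of length $L$, with an error of at most $2\delta_L$ in each inequality.

## VI. Optimal Linear Coding Schemes

We prove the achievability part of Theorem 1. In the hidden case, $s$ denotes the feedback window. The proof uses only that the pairs $(s,N_t)$ form a stationary ergodic process.

### A. Coding Operations

An *elementary piece* is one of the following:

- a line contained in a nonempty subcollection of the $V_i$ and meeting the others trivially;
- a plane meeting $V_1,V_2,V_3$ in three distinct lines.

A configuration is *split* if $(V_1,V_2,V_3)$ is a direct sum of elementary pieces. Each piece that meets $V_k$ contributes one *generator* to a basis of $V_k$.

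**Lemma 2.** *Suppose the integers $d,a_k,b_k,c_k,z$ satisfy (1) with $d$ in place of $1$. Over every sufficiently large finite field there is a split configuration with these parameters and with*

$$c_k-e_k=\min\{c_k,z-a_j-a_l\}\quad\text{for all }k.$$

*Its dimension is bounded independently of the field.*

The proof is in Appendix B.

By continuity, it suffices to achieve rates that satisfy (2)–(6) with rational parameters. Let $d$ be a common denominator. Take a field $\mathbb F$ of characteristic two, and let each packet consist of $d$ symbols.

Lemma 2 supplies one configuration for each $s$. By Lemma 1, every cut of receiver $k$ has mean gain at least $R_kd$, averaged over $s$ and $N_t$. Choose $|\mathbb F|$ larger than $\sum_k\dim V_k$ in all these configurations.

### B. Queue Model

Receiver $k$ has five queues, one for each of the *classes*

$$\mathcal K_k,\quad \mathcal K_k\cap(\mathcal K_j+\mathcal K_l),\quad \mathcal K_k\cap\mathcal K_j,\quad\mathcal K_k\cap\mathcal K_l,\quad \mathcal K_1\cap\mathcal K_2\cap\mathcal K_3.$$

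The first class is called *fresh*. A queue holds *tokens*, which are linear forms lying in its class. Classes only grow with time, so a token remains valid. An empty queue supplies the zero form when asked for a token.

We maintain the following invariant:

$$\text{the tokens of receiver }k\text{ span }\mathcal K_k\text{ modulo }\mathcal Y_k. \tag{10}$$

Initially, the symbols of $W_k$ fill the fresh queue.

The same five expressions define classes in a configuration. Assign each generator of $V_k$ to the smallest class containing it.

### C. Packet Movement

Call a linear map $\phi$ from $V_1+V_2+V_3$ to linear forms *admissible* if $\phi(V_i)\subseteq\mathcal K_i$ for all $i$. Admissible maps form a vector space, and they send each class into the corresponding class.

In each slot, use the configuration for the current $s$. For every $k$ and every generator of $V_k$, remove one token from the queue of that generator's class.

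The assignment of these tokens to the generators extends to an admissible map $\phi_k$. Indeed, pieces not meeting $V_k$ can be mapped to zero. For a plane, choose generators $v_i\in V_i$ with $v_1+v_2+v_3=0$. The token assigned to $v_k$ is a sum of an element of $\mathcal K_j$ and an element of $\mathcal K_l$, and these determine the images of $v_j$ and $v_l$.

Put $\phi=\lambda_1\phi_1+\lambda_2\phi_2+\lambda_3\phi_3$. Let $g$ be the vector of tokens removed for receiver $k$. By (10), the images under $\phi$ of the generators of $V_k$ equal

$$(\lambda_kI+\lambda_jA_j+\lambda_lA_l)\,g$$

modulo $\mathcal Y_k$ and the tokens left in its queues, for some matrices $A_j,A_l$.

The determinant of this matrix is a nonzero polynomial in $\lambda$ of degree $\dim V_k$. By the choice of $\mathbb F$, some $\lambda$ makes all three determinants nonzero. For this $\lambda$, the space $\phi(V_k)$ can replace the removed tokens in (10), for all three receivers at once.

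The transmitter sends the image under $\phi$ of a basis of $U$. After learning $N=N_t$, it chooses for each $k$ an *output list*. This is a list of vectors of $V_k'$ forming a basis modulo $U_k$, each labelled by a class of $(V_1',V_2',V_3')$ that contains it. Their images under $\phi$ enter the labelled queues.

The map $\phi$ sends $V_i'$ into the updated $\mathcal K_i$, and $U_k$ into the updated $\mathcal Y_k$. The new tokens are therefore valid, and (10) is preserved.

### D. Probabilistic Scheme

Output lists are drawn from distributions depending only on $(s,N)$. Fix a receiver $k$. The *drift* of a queue is its mean number of insertions minus requested removals per slot, plus $R_kd$ for the fresh queue. We claim that the distributions can be chosen to make all five drifts nonpositive.

The attainable drift vectors form a compact convex set. By separation, it suffices to prove the following: for any nonnegative prices on the five classes, some choice makes the price-weighted drift nonpositive.

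For $\theta\ge0$, let $F_\theta$ be the sum of the classes with price at most $\theta$. Let $v$ be the price of the fresh class. If $\theta<v$, then $F_\theta$ is one of the six cuts. If $\theta\ge v$, it is the whole space.

The generators with price above $\theta$ span $V_k$ modulo $F_\theta$. The requested removals therefore have total price at least

$$\int_0^v\dim V_k/F_\theta\;d\theta.$$

Build the output list greedily, using the classes in order of increasing price. Its total price is

$$\int_0^v\dim V_k'/(F_\theta'+U_k)\;d\theta.$$

By (7) with $Y=0$, the difference of the two integrands is the gain of $F_\theta$. Its mean is at least $R_kd$. The mean price thus falls by at least $vR_kd$ per slot, which proves the claim.

Each queue length obeys $Q_{t+1}=(Q_t-\mu_t)^++\alpha_t$. The pairs $(\mu_t,\alpha_t)$ are bounded, stationary and ergodic, and they do not depend on the queue contents. Hence

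$$Q_{n+1}\le\max\Big\{Q_1+\sum_{t\le n}(\alpha_t-\mu_t),\ \max_{m\le n}\sum_{m<t\le n}(\alpha_t-\mu_t)\Big\}+O(1).$$

Here $Q_1=nR_kd$ for the fresh queue and $Q_1=0$ for the others. Since the drifts are nonpositive, the ergodic theorem gives $Q_{n+1}=o(n)$ almost surely.

The remaining tokens are repeated until their receiver hears them. This takes $o(n)$ slots with high probability; a receiver that never hears anything has rate zero and is skipped. By (10), every receiver can then decode.

The random choices are independent of the messages and can be fixed in advance. The resulting code is linear, and Theorem 1 is proved. ∎

## VII. Comparison with the Capacity Region

We prove Theorem 2, starting with the visible case.

*Suppose first that $\sigma=0$.* Then $f_{kj}=f=q_+$. Take the parameters from Proposition 1, and let $r=R_1+R_2+R_3$. Increase the $b_k$ until $\langle f(1-b_k)\rangle=R_k$ for each $k$. This preserves all the constraints.

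Set

$$z^-=\max_{j\ne l}(a_j+a_l),\qquad z^+=\min_{j\ne l}(b_j+b_l).$$

The inequalities $a_j\le b_k$ give $z^-\le z^+$. By (8), $\langle fz^-\rangle\le2\langle f\rangle-r$. Since $z^+\ge b_1+b_2+b_3-1$, we also have $\langle fz^+\rangle\ge2\langle f\rangle-r$.

We can therefore choose $z$ between $z^-$ and $z^+$ with $\langle fz\rangle=2\langle f\rangle-r$. Put $c_k=\max\{a_k,z-b_k\}$. Each of the four possible values of $c_j+c_l$ is at most $z$, so (1) holds.

The right-hand side of (6) is now $\langle f(b_j+b_l-z)\rangle=R_k$. The right-hand side of (5) is

$$\langle f(b_l-a_j)\rangle+\langle f(b_j-a_l)\rangle-\langle f(b_j+b_l-z)\rangle\ge R_k,$$

by (3). Hence the triple lies in $\mathcal R$.

*For general $\sigma$,* change the reception law by replacing each singleton with $\{1,2,3\}$. No right-hand side in Proposition 1 decreases. The preceding argument therefore gives (1)–(6) for the modified law.

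Restoring the original law lowers each right-hand side by at most $2\sigma$ and leaves it nonnegative. This proves the visible case.

In the hidden case, apply the same argument to $\mathcal R(L)$, after reducing the rates by $2\delta_L$. Then let $L\to\infty$. ∎

## VIII. The Nonlinear Gain

### A. Proof of Theorem 3(i)

Write $r=R_1+R_2+R_3$ and $B=b_1+b_2+b_3$. Since $\gamma\le1$, we may assume $r\ge1-\epsilon$. Constraints (2) and (3) give $\langle b_l\rangle\ge R_j+R_k$, so $\langle B\rangle\ge2r$.

For linear codes, form twice (2), plus twice (4), plus (5), plus (6). Bound the minimum in (5) by $c_k$, and sum over the receivers. The probability that all three receive has coefficient $6$, and $q_k$ has coefficient $6-(2b_k+z-c_k)$. Thus

$$r\le1-\frac{\epsilon}{6}\Big\langle\sum_{k\in J}(2b_k+z-c_k)\Big\rangle. \tag{11}$$

For each mode $J$, choose $i\notin J$ and put $\kappa=B-b_i-z$. By (1), $\kappa\ge0$.

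For $k\in J$, let $j$ be the index other than $k$ and $i$. Then $c_k\le b_j$ gives $2b_k+z-c_k\ge3b_k-\kappa$. As $|J|\le2$, the sum in (11) is at least

$$3\sum_{k\in J}b_k-2\kappa\;=\;B+2z+2b_i-3\sum_{k\notin J}b_k\;\ge\;B+2z+3|J|-7.$$

Constraints (2) and (5) give $\langle z\rangle\ge r-4\epsilon$. The average of the last expression is therefore at least $3\gamma-12\epsilon$. Substituting in (11) gives $r\le1-\gamma\epsilon/2+2\epsilon^2$.

For arbitrary codes, use Proposition 1. Form twice (2), plus twice (4), plus both versions of (3), and sum over the receivers. The coefficient of $q_k$ is now $6-2b_k-a_j-a_l$, and that of full reception is again $6$. Hence

$$r\le1-\frac\epsilon3\Big\langle\sum_{k\in J}b_k\Big\rangle\le1-\frac\epsilon3\langle B-3+|J|\rangle\le1-\frac{\gamma\epsilon}{3}+\epsilon^2. \qquad∎$$

### B. Proof of Theorem 3(ii)

We use Behrend's theorem [12] in the following form. For every $\eta>0$ there are an odd prime $p$ and a set $D\subseteq\mathbb Z_p$ such that:

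- $|D|=p^\beta$ with $\beta>1-\eta$;
- for $x,y,w\in D$, the equation $x+y=2w$ forces $x=y=w$.

In this subsection, lengths and entropies are measured in $p$-ary symbols.

**Pairwise tests.** Let $w_1,w_2,w_3$ be independent and uniform on $\mathbb Z_p$. Let $Z_1,Z_2,Z_3$ be the indicators of

$$w_2-w_1\in D,\qquad w_3-w_2\in D,\qquad w_3-w_1\in\{2\delta:\delta\in D\}.$$

Call the triple *good* if all three conditions hold. The good triples are exactly $(x,x+\delta,x+2\delta)$ with $\delta\in D$. They have total probability $\rho=|D|/p^2$, and they satisfy

$$w_1+w_3=2w_2. \tag{12}$$

Let $Z_{3+k}$ be blank if the triple is good, and $w_k$ otherwise. Put

$$h_{i,k}=H(Z_i\mid Z_1,\dots,Z_{i-1},w_j,w_l).$$

For each $i$, at least one of the three numbers $h_{i,k}$ is zero.

The variables $Z_1,\dots,Z_6,w_j,w_l$ determine $w_k$, using (12) for good triples. Given $Z_1,\dots,Z_6$, a good triple is uniform on $p|D|$ values. Consequently

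$$\sum_{i=1}^6h_{i,k}=1,\qquad H(Z_1,\dots,Z_6)+\rho(1+\beta)=3. \tag{13}$$

**Segments.** A *round* carries $m$ independent triples, so each receiver has a message $\mathbf w_k$ of $m$ symbols. Let $\mathbf Z_i$ be the corresponding sequences. Terms $o(m)$ refer to $m\to\infty$, and we ignore rounding.

For each $i$, hash $\mathbf Z_i$ to a string of length $m\max_kh_{i,k}$. We require that its first $mh_{i,k}$ symbols have entropy $mh_{i,k}-o(m)$ given $\mathbf Z_1,\dots,\mathbf Z_{i-1},\mathbf w_j,\mathbf w_l$, for every $k$.

Random binning provides such a hash. By the Slepian–Wolf theorem [16], extending this prefix by $o(m)$ symbols determines $\mathbf Z_i$ from the conditioning variables with high probability.

Cut each string at the positions $mh_{i,k}$, and order the resulting *hash segments* by $i$ and then by position. Give a segment the mode

$$J=\{k:\text{the segment lies within the first }mh_{i,k}\text{ symbols}\}.$$

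Then $1\le|J|\le2$. If $X$ is a hash segment of mode $J$ and $E$ denotes the earlier segments, then

$$H(X\mid E,\mathbf w_j,\mathbf w_l)=|X|-o(m)\qquad\text{for every }k\in J. \tag{14}$$

Each round also has a *leader* $k$, and the three receivers lead equally often. The *last segment* has mode $\{k\}$. It consists of $w_k$ for the first $\rho m$ good triples, padded with zeros if necessary.

Given the $\mathbf Z_i$, the unpadded symbols are independent and uniform. Together with (14), this shows that every initial run of segments has entropy equal to its length, up to $o(m)$.

**The channel.** For $J\ne\emptyset$, let $3m\pi_J$ be the total length of the segments of mode $J$ in a round, averaged over the leader. The entropy bound just proved gives $\sum_{J\ne\emptyset}\pi_J\le1$. Assign the remaining probability to the mode $\emptyset$.

By (13), the lengths weighted by $|J|$ sum to $3m+\rho m$. Thus $\gamma=\rho/3>0$.

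**A round.** The segments are sent in order, each in a slot of its own mode. Transmission stops after the last segment, or as soon as a segment reaches only one receiver. A *closing message* is then delivered to all receivers.

To *describe* a variable given another means to use a Shannon code for its conditional law, preceded by the codeword length. The expected length is the conditional entropy plus $o(m)$. The erasures are independent of the messages, so they do not alter these laws. There are three cases.

1. *All segments reach everyone.* Describe the three messages given the segments. The expected total length of the round is $3m+o(m)$.

2. *A hash segment $X$ reaches only $k$.* Necessarily $k\in J$. Describe $(\mathbf w_j,\mathbf w_l)$ given $E$. Then describe $\mathbf w_k$ given $(E,X,\mathbf w_j,\mathbf w_l)$. Every receiver recovers its message. By (14), the closing message has expected length
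$$H(\mathbf w_1,\mathbf w_2,\mathbf w_3\mid E)-H(X\mid E,\mathbf w_j,\mathbf w_l)+o(m)=3m-|E|-|X|+o(m).$$
The total is again $3m+o(m)$.

3. *The last segment reaches only the leader.* Describe all the $\mathbf Z_i$ given the hash segments. Send any good triples beyond the first $\rho m$ uncoded, at expected cost $o(m)$. The first $\rho m$ good triples are repaired as follows.

Group three rounds in case 3, with leaders $1,2,3$. Let $u^{(1)},u^{(2)},u^{(3)}$ be their arrays of $\rho m$ good triples, including padding. Send the first two coordinates of

$$u^{(1)}+u^{(2)}\qquad\text{and}\qquad u^{(2)}+u^{(3)}.$$

Relation (12) gives the third coordinates. Receiver $k$ already knows coordinate $k$ of $u^{(k)}$, so it recovers coordinate $k$ of all three arrays.

This repair uses $4\rho m/3$ symbols per round. By (13), the expected total in case 3 is

$$mH(Z_1,\dots,Z_6)+\rho m+\tfrac43\rho m+o(m)=3m+\big(\tfrac43-\beta\big)\rho m+o(m).$$

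Case 3 has probability at most $\epsilon$, and this probability is the same for each leader. The average length of a round is therefore at most

$$3m\Big(1+\big(\tfrac43-\beta\big)\gamma\epsilon\Big)+o(m). \tag{15}$$

**Scheduling.** Take packets much longer than segments. A packet carries segments with the same position and leader from many different rounds, and no segment is split between packets. A round has at most ten segments, so it stops early with probability at most $20\epsilon$.

Divide time into long frames. Each frame starts a new batch of rounds and advances every unfinished batch by one segment. Packing losses, ungrouped rounds, and the start and end of this pipeline have vanishing cost.

Start rounds at sum rate $r$, where $1-\epsilon\le r<1$. For $J\ne\emptyset$, the segments occupy a fraction between $r(1-20\epsilon)\pi_J$ and $r\pi_J$ of all slots. By the law of large numbers, they fit into the slots of mode $J$.

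Use all remaining slots for the closing messages, repeating each packet until everyone has heard it. Remaining slots with a nonempty mode make up only an $O(\epsilon)$ fraction of all slots. Each of them fails with probability at most $2\epsilon$, so repetitions waste a fraction $O(\epsilon^2)$.

By (15), all messages are delivered with high probability whenever

$$r\Big(1+\big(\tfrac43-\beta\big)\gamma\epsilon\Big)<1-O(\epsilon^2).$$

Since $\beta>1-\eta$, Theorem 3(ii) follows. ∎

## IX. Conclusion

For three receivers with memory, the rates achievable by linear codes are given by a linear program and are reached by a finite network of queues. This program also gives the capacity region when no packet has exactly one recipient. Otherwise nonlinear codes can do strictly better.

We have not determined $\mathcal C$ for general channels with $\sigma>0$. The gain in Theorem 3 is also very small in absolute terms, because $\gamma$ is small and $\epsilon$ must be smaller still. How close the nonlinear gain can come to the bound $2\sigma$ remains open.

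## Appendix A: Proof of Lemma 1

We use two identities, valid for any subspaces $A$ and $C$:

$$\big((A+U)\cap C\big)+U=(A+U)\cap(C+U),$$

$$\dim A\cap(C+U)-\dim A\cap C=\dim U\cap(A+C)-\dim U\cap C. \tag{16}$$

Take $k=1$, and put $A_i=V_1\cap(V_i+U)$ for $i=2,3$.

For the cut $0$, the space $F^N$ is $V_1\cap U$ if $1\in N$, and zero otherwise. For $V_1\cap V_2$, it is $A_2$ if $N$ meets $\{1,2\}$, and is unchanged otherwise. For $V_1\cap(V_2+V_3)$, it is $V_1\cap(V_2+V_3+U)$ whenever $N\ne\emptyset$. Identity (16) gives the first three rows.

For the last two cuts, the first identity gives the following spaces $F^N$.

| $N$ | Cut $V_1\cap V_2\cap V_3$ | Cut $(V_1\cap V_2)+(V_1\cap V_3)$ |
|---|---|---|
| $\{1\}$ | $V_1\cap((V_2\cap V_3)+U)$ | $A_2+A_3$ |
| $\{2\}$ | $A_2\cap V_3$ | $A_2+(V_1\cap V_3)$ |
| Two or more | $A_2\cap A_3$ | $A_2+A_3$ |

By (16), the first two gains in the middle column are $c_1-e_1$ and $c_2-a_2$.

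For the third, consider the space of triples $(v,u_2,u_3)$ with $v\in V_1$, $u_i\in U$ and $v\in u_i+V_i$ for $i=2,3$. Its projection to $v$ has image $A_2\cap A_3$ and kernel of dimension $a_2+a_3$.

Its projection to $(u_2,u_3)$ has kernel $V_1\cap V_2\cap V_3$ and image $Z\cap\{u_1=0\}$. This image has dimension $z$, since $Z$ contains the diagonal of $U^3$. Comparing dimensions gives the gain $z-a_2-a_3$.

The last column now follows from $\dim(A+C)=\dim A+\dim C-\dim A\cap C$. The case $N=\{3\}$ is symmetric.

The inclusion $V_1\cap((V_2\cap V_3)+U)\subseteq A_2\cap A_3$ gives $c_1-e_1\le z-a_2-a_3$. The inequalities $c_1-e_1\le c_1$, $a_k\le c_k$ and $b_k\le d$ are immediate.

Finally, $Z\cap\{u_j=u_l=0\}$ has dimension $c_k$. The $z$-dimensional space $Z\cap\{u_k=0\}$ therefore contains independent subspaces of dimensions $c_j$ and $c_l$. This gives $z\ge c_j+c_l$.

The projection of $Z\cap\{u_j=0\}$ to $u_l$ has kernel of dimension $c_k$, and its image lies in $U\cap(V_j+V_l)$. This gives $z\le c_k+b_k$. ∎

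## Appendix B: Proof of Lemma 2

Put $\mu=\min_kc_k$, $C=c_1+c_2+c_3$ and $\nu=(C-z)^+$. Form the direct sum of the blocks below. The symbol $v_k$ denotes a generator of a new line lying only in $V_k$, and "plane" means a new elementary plane.

| $U$ in the block | $d$ | $(c_1,c_2,c_3)$ | $z$ | Copies |
|---|---|---|---|---|
| A line in all three $V_i$ | $1$ | $(1,1,1)$ | $2$ | $\nu$ |
| A whole plane | $2$ | $(1,1,1)$ | $3$ | $\mu-\nu$ |
| The span of $v_k$, for each $k$ | $1$ | $k$th unit vector | $1$ | $c_k-\mu$ |
| A fourth line in a plane | $1$ | $(0,0,0)$ | $1$ | $(z-C)^+$ |
| The span of $v_1+v_2+v_3$ | $1$ | $(0,0,0)$ | $0$ | $d-z+\mu$ |

The entries follow from the definitions. For $z$, note that a line lying only in $V_k$ imposes $u_j=u_l$ on $Z$. A plane imposes one linear condition, namely that three lines be concurrent.

The numbers of copies are nonnegative by (1), and the totals are the prescribed $d$, $c_k$ and $z$.

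*Adjusting $b_k$.* Each block has $b_k=z-c_k$. Replace an occurrence of $v_k$ by the generator of $V_k$ in a new plane. This raises $b_k$ by one and changes no other parameter. Replacing all occurrences gives $b_k=d$. Every prescribed integer $b_k\in[z-c_k,d]$ can therefore be obtained.

*Adjusting $a_k$.* At this stage $U\cap V_k$ has dimension $c_k$. The pairwise intersections of these three spaces all equal the $\nu$-dimensional sum of the blocks of the first kind.

Choose subspaces $T_k\subseteq U\cap V_k$ of dimension $a_k$ in general position. Then

$$\dim T_j\cap T_l=\big(\nu-(c_j-a_j)-(c_l-a_l)\big)^+=(a_j+a_l+c_k-z)^+. \tag{17}$$

The last equality is immediate if $\nu>0$. If $\nu=0$, both sides vanish.

For each $k$, add a new summand $U/T_k$ that lies in $V_j$ and $V_l$ but meets $V_k$ trivially. Replace $U$ by

$$\{(u,\;u+T_1,\;u+T_2,\;u+T_3):u\in U\}.$$

The new summands lie in every $V_j+V_l$ and in every $V_k+(V_j\cap V_l)$. They impose no condition on $Z$. Hence $d,b_k,c_k,z$ are unchanged, while $U\cap V_k$ becomes a copy of $T_k$.

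The configuration is split. By (17), it has $c_k-e_k=\min\{c_k,z-a_j-a_l\}$. ∎
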